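\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[Remainders in spectral asymptotics]{Optimal remainders in spectral asymptotics for canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the Weyl--Titchmarsh function of a $2\times2$ canonical system prescribes the primitive of its Hamiltonian. If the $m$-function agrees at high energies with a nondegenerate power up to a relative error $\varepsilon$, then the primitive agrees with that of the model system up to a relative error of order $1/\log(1/\varepsilon)$. For two arbitrary Hamiltonians we obtain the bound $1/\log\log(1/\varepsilon)$, which is the exact modulus of continuity of the inverse de Branges correspondence. Both rates are optimal. The first also yields a remainder in the Kac--Kasahara theorem for Krein strings.
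\end{abstract}

\maketitle

\section{Introduction}

The behavior of a Weyl--Titchmarsh function at high energies reflects the behavior of the coefficients near the regular endpoint. This principle goes back to V.\ A.\ Marchenko for Schr\"odinger operators and to I.\ S.\ Kac for strings. Y.\ Kasahara \cite{ka} and C.\ Bennewitz \cite{ben} showed that it also works in the inverse direction, from the $m$-function to the coefficients. For canonical systems
\be\label{eq:cs}
JY'=zHY,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad M(x):=\int_0^xH(t)dt,
\ee
it was established by J.\ Eckhardt, A.\ Kostenko and G.\ Teschl. They proved \cite[Theorem~3.1]{ekt} that if $\tr H\equiv1$, then $m$ has a finite nontangential limit $\zeta_0$ at infinity precisely when $M(x)/x$ converges as $x\to0$. They also obtained a corresponding statement for power-like asymptotics \cite[Theorem~3.5]{ekt}. M.\ Langer, R.\ Pruckner and H.\ Woracek \cite{lpw2} extended this to a characterization of all regularly varying asymptotics. For arbitrary Hamiltonians, $|m|$ and $\im m$ are known up to multiplicative constants \cite{lpw1,rei}.

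These asymptotic theorems come without error terms. Their proofs rescale the system and then use the continuity of de Branges' correspondence between $H$ and $m$. Continuity in the inverse direction is deduced from uniqueness by compactness, and, as R.\ Bessonov and P.\ Gubkin \cite{bg} point out, this argument gives no explicit estimates. Such estimates exist for special classes, for instance for Dirac operators with square integrable potentials \cite{bg} and for finite-dimensional families near a constant Hamiltonian \cite{th}. We are not aware of any that apply to all Hamiltonians.

The aim of this article is to find the optimal error terms in the inverse direction. For a constant limit $\zeta_0\in\C_+$, a trace normed $H$ and any $\beta>0$, we show that
\be\label{eq:i1}
m(\I t)=\zeta_0+O(t^{-\beta})\quad\Longrightarrow\quad \frac{M(x)}{x}=\mathrm{const}+O\Big(\frac1{\log(1/x)}\Big)
\ee
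as $t\to\infty$ and $x\to0$, and that the last $O$ cannot be replaced by $o$. The same holds for a wide range of rates, and for every power function whose spectral density is positive on both half-axes (Theorems~\ref{th:power} and~\ref{th:sharp}, Corollary~\ref{cor:rem}). This covers all the model Hamiltonians of \cite[Theorem~3.5]{ekt}. It is a nonlinear counterpart of the Tauberian remainder theorem of G.\ Freud and J.\ Korevaar (see \cite[Chapter~VII]{kor}).

It is natural to expect the same logarithmic law for two arbitrary Hamiltonians. This is false, and we find the correct law. If $H_1$, $H_2$ are trace normed and $|m_1-m_2|\le\varepsilon$ on the segment $[\I,2\I]$, then for small $\varepsilon$
\be\label{eq:i2}
\max_{0\le x\le1}\|M_1(x)-M_2(x)\|\le\frac{C}{\log\log(1/\varepsilon)}
\ee
with an absolute constant $C$ (Theorem~\ref{th:stab}). Only the value of $C$ can be improved, even if $|m_1-m_2|\le\varepsilon$ on the whole positive imaginary axis (Theorem~\ref{th:loglog}). By scaling, \eqref{eq:i2} gives an asymptotic comparison theorem with remainder in which no regular variation is assumed (Corollary~\ref{cor:comp}).

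Both proofs estimate a quotient of two fundamental matrices, in the spirit of the proofs of local uniqueness theorems in \cite{ben2,lw}. For \eqref{eq:i2} we need a quantitative form of the lemma on pairs of entire functions that underlies de Branges' ordering theorem \cite{dB}. The uniqueness theorem itself is not used.

The article is arranged as follows. Section~\ref{sec:2} contains basic estimates and the model examples. In Section~\ref{sec:3} we prove \eqref{eq:i2} and its optimality. High-energy asymptotics are treated in Section~\ref{sec:4}, and Krein strings in Section~\ref{sec:5}. Appendix~\ref{app} supplies two lemmas on subharmonic functions.

\section{First order canonical systems}\label{sec:2}

We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. For symmetric matrices this refers to quadratic forms, and $X=X_0(1+O(\eta))$ means $\pm(X-X_0)\lesssim\eta X_0$. The positive constants $c$, $C$ may change from line to line. They are absolute, except that they may depend on a model Hamiltonian when one has been fixed.

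\subsection{Preliminaries}

We follow the conventions of \cite[Section~2]{ekt}; see also \cite{rem}. A Hamiltonian on $[0,L)$ is a locally integrable real $2\times2$ matrix function with $H\ge0$ and $H\ne0$ almost everywhere, such that $\int_0^L\tr H=\infty$ and the lower right entry does not vanish almost everywhere. It is trace normed if $\tr H\equiv1$. Let $U(z,x)$ be the matrix solution of \eqref{eq:cs} with $U(z,0)=I$. Then
\[
\det U=1,\qquad U(0,x)=I,\qquad \partial_zU(0,x)=-JM(x).
\]
For $z\in\C_+$, the solutions of \eqref{eq:cs} in $L^2(H)$ are the multiples of $U(z,\cdot)(1,m(z))^T$. This defines the Herglotz--Nevanlinna function $m$. A change of the variable $x$ affects neither $m$ nor the curve traced by $M$, and can be used to make $H$ trace normed. With $D_\lambda=\diag(\lambda^{1/2},\lambda^{-1/2})$ and $\lambda,r>0$, the Hamiltonian $D_\lambda H(x/r)D_\lambda$ has
\be\label{eq:scale}
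\text{$m$-function }\ \lambda m(rz)\quad\text{and primitive }\ rD_\lambda M(x/r)D_\lambda .
\ee

For $Y\in\C^2$ put $[Y]=2\im(Y_1\overline{Y_2})$. This form is invariant under $SL_2(\R)$, and solutions of \eqref{eq:cs} satisfy $[Y]'=2\im z\;Y^*HY$. For $z\in\C_+$ the $L^2(H)$ solutions satisfy $[Y]\le0$. In the orthonormal basis $e_\pm=2^{-1/2}(1,\mp\I)^T$ we have $[\alpha e_++\beta e_-]=|\alpha|^2-|\beta|^2$.

Two existence theorems (see \cite{dB} or \cite[Chapter~5]{rem}) will be needed, only for the construction of examples.
\begin{itemize}
\item[(E1)] Every Herglotz--Nevanlinna function is the $m$-function of a Hamiltonian.
\item[(E2)] Let $V$ be a real entire matrix function with $V(0)=I$, $\det V=1$ and $[V(z)Y]\ge[Y]$ for all $z\in\C_+$, $Y\in\C^2$. Then $V=U(\cdot,l)$ for a system with $\tr H\equiv1$ on $[0,l]$, where $l=\tr JV'(0)$.
\end{itemize}

We use the Schur function $s$ of $m$, the chordal distance $\chi$, and a weight $h$:
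\[
s=\frac{\I-m}{\I+m},\quad \chi(m_1,m_2)=\frac{|m_1-m_2|}{\sqrt{(1+|m_1|^2)(1+|m_2|^2)}},\quad h(z)=\frac{|z+\I|^2}{\im z}.
\]
Note that $se_++e_-=2^{-1/2}(1+s)(1,m)^T$ and $\chi\le|s_1-s_2|\le2\chi$. The harmonic measure of $[\I,2\I]$ at $z\in\C_+$ is at least $c/h(z)$, as comparison with the Green function $\log|\frac{z+\I}{z-\I}|\ge2/h(z)$ shows. Hence, by the two constants theorem,
\be\label{eq:2c}
\chi(m_1,m_2)\le\E^{-\Omega}\text{ on }[\I,2\I]\quad\Longrightarrow\quad|s_1-s_2|\le2\E^{-c\Omega/h}\text{ on }\C_+ .
\ee

\subsection{Normalized fundamental matrices}

We normalize at $z=\I$, as in the Arov gauge (cf.\ \cite{bly}). For $x\in[0,L)$ define $N=N(x)$ by
\[
\E^{2N}=[U(\I,x)e_+]=1+2\int_0^x(U(\I,t)e_+)^*H(t)U(\I,t)e_+\,dt .
\]
This function is continuous and nondecreasing, with $0\le N(x)\le\tr M(x)$. It tends to infinity as $x\to L$, because $m(\I)\neq-\I$. Choose $g=g(x)\in SL_2(\R)$ with $gU(\I,x)e_+=\E^Ne_+$ and set $W(z)=gU(z,x)$. In the basis $e_\pm$,
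\[
W=\begin{pmatrix}E&F^\#\\F&E^\#\end{pmatrix},\qquad E(\I)=\E^N,\quad F(\I)=0,
\]
where $E$, $F$ are of exponential type and $f^\#(z)=\overline{f(\bar z)}$. Put
\[
\phi=We_+,\qquad \psi=W(se_++e_-)=\psi^+e_++\psi^-e_-,\qquad u=\log|E| .
\]
For a Schur function $\sigma$ define, almost everywhere on $\R$,
\be\label{eq:Q}
Q[\sigma]=|E|^2+|F|^2+2\re(EF\sigma)\ge(1-|\sigma|)|E|^2 .
\ee

\begin{lemma}\label{lem:basic}
The function $u$ is harmonic in $\C_+$ and continuous up to $\R$. In $\C_+$ we have
\[
0\le u\le Nh,\qquad |F|\le\Big|\frac{z-\I}{z+\I}\Big||E|,\qquad|\psi^+|\le|\psi^-|,\qquad\frac12\le|E\psi^-|\le\frac h2 .
\]
Moreover, $\int_\R Q[s](1+t^2)^{-1}dt\le\pi$.
\end{lemma}

\begin{proof}
Since $|E|^2-|F|^2=[\phi]\ge1$ for $\im z\geq 0$, the first two estimates follow from Harnack's inequality and the Schwarz lemma. The third is $[\psi]\le0$. From $\det W=1$ we get $E\psi^-=(1-w)^{-1}$, where $w=F\psi^+/(E\psi^-)$ satisfies $|w|\le|\frac{z-\I}{z+\I}|$. This gives the fourth. Finally, the function
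\[
\frac{1+w}{1-w}=2E\psi^--1=EE^\#+FF^\#+2EFs
\]
equals $1$ at $z=\I$. Its real part is positive and has the boundary values $Q[s]$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $R\ge1$ and $n\ge\max(1,N)$. Let $\tilde m$ be a Herglotz--Nevanlinna function with Schur function $\tilde s$ such that $\chi(m,\tilde m)\le\E^{-\Omega}$ on $[\I,2\I]$. If $\Omega\ge CnR^4$ with a sufficiently large $C$, then
\[
\int_{-R}^R\frac{Q[\tilde s]}{1+t^2}dt\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $k(z)=\sqrt{32n/\pi}\int_{-R}^R\E^{-32n(z-\tau)^2}d\tau$. Then $0\le k\le1$ on $\R$ and $k\ge1/3$ on $[-R,R]$. Moreover, $|k(t+\I/2)|\le\E^{8n}k(t)$ for real $t$, and $k(t)\le\E^{-14nt^2}$ for $|t|\ge3R$. In view of Lemma~\ref{lem:basic}, it suffices to bound
\[
\int_\R\frac{(Q[\tilde s]-Q[s])k}{1+t^2}dt=2\re\int_{\R+\I/2}\frac{EF(\tilde s-s)k}{1+z^2}dz .
\]
At $z=t+\I/2$ we have $|EF|\le\E^{2nh}=\E^{n(4t^2+9)}$. So the numerator is at most $2$ for $|t|\ge3R$. For $|t|\le3R$ it is at most $2\exp(53nR^2-c\Omega/R^2)\le2$, by \eqref{eq:2c}.
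\end{proof}

Let $\tilde W$ be any matrix with determinant one and $\tilde s\in\C$. Put $\tilde\phi=\tilde We_+$ and $\tilde\psi=\tilde W(\tilde se_++e_-)$. The matrix $W\tilde W^{-1}$ sends $\tilde\phi$ to $\phi$ and $\tilde\psi$ to $\psi+(\tilde s-s)\phi$. Cramer's rule therefore gives
\be\label{eq:T}
\|W\tilde W^{-1}\|\le|\phi||\tilde\psi|+|\psi||\tilde\phi|+|s-\tilde s||\phi||\tilde\phi| .
\ee

The next lemma is a simple relative of the estimates in \cite{lpw1,rei}. Here and in Section~\ref{sec:3} we extend $H$ by $I/2$ to $x<0$, so that $M(x)=xI/2$ there.

\begin{lemma}\label{lem:back}
Let $x\ge0$, and choose $x^-<x$ such that $S=M(x)-M(x^-)$ has determinant $1/100$. Then $g(x)^Tg(x)\lesssim S$.
\end{lemma}

\begin{proof}
The solution $Y=U(\I,\cdot)e_+$ equals $\E^{t/2}e_+$ for $t<0$, so $\E^{2N}=2\int_{-\infty}^xY^*HY$. Let $g_0=(10S)^{1/2}\in SL_2(\R)$. Then $Z=g_0Y$ solves the system with Hamiltonian $\hat H=g_0^{-1}Hg_0^{-1}$, whose integral over $[x^-,x]$ is $I/10$. On this interval Gronwall's inequality gives $|Z-Z(x)|\le|Z(x)|/4$. Therefore
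\[
\E^N\ge\Big(\int_{x^-}^xZ^*\hat HZ\Big)^{1/2}\ge\Big(\frac1{\sqrt{10}}-\frac1{4\sqrt5}\Big)|Z(x)| .
\]
Since $Z(x)=\E^Ng_0g^{-1}e_+$, we get $|g_0g^{-1}e_+|\lesssim1$. As $g_0g^{-1}$ is real with determinant one, this implies $\|gg_0^{-1}\|=\|g_0g^{-1}\|\lesssim1$.
\end{proof}

\subsection{Examples}

Let $|\gamma|<1$ and let $H_0$ be a positive definite real matrix with $\det H_0=1$. We consider the model Hamiltonian
\be\label{eq:model}
H_\circ(x)=D(x)H_0D(x),\qquad D(x)=\diag(x^{\gamma/2},x^{-\gamma/2}),\quad x>0 .
\ee
Its primitive satisfies $M_\circ(x)=xD(x)M_\circ(1)D(x)\asymp xH_\circ(x)$. With $\Psi=U_\circ(\cdot,1)$, scaling gives
\be\label{eq:hom}
U_\circ(z,x)=D(x)^{-1}\Psi(xz)D(x),\qquad m_\circ(z)=m_\circ(\I)(z/\I)^{-\gamma}.
\ee
For $\gamma=0$ we obtain all constants $\zeta_0\in\C_+$. For diagonal $H_0$ we obtain, after a change of variable, the examples $H_\alpha$ of \cite{ekt}. The value $m_\circ(\I)$ is computed in \cite{lpw2}, and the formulas there show that every power with $\im m_\circ(\pm1)>0$ occurs.

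\begin{lemma}\label{lem:model}
We have $\im m_\circ(\pm1)>0$. For $\zeta\in\C_+$ with $|\zeta|\ge1/2$,
\[
\|\Psi(\zeta)D(|\zeta|)\|\lesssim\E^{\im\zeta},\qquad\big|\Psi(\zeta)D(|\zeta|)(1,m_\circ(\zeta/|\zeta|))^T\big|\lesssim\E^{-\im\zeta}.
\]
\end{lemma}

\begin{proof}
Let $|z|=1$ and $\im z\ge0$. The substitution $Z=H_0^{1/2}D(x)Y$ turns \eqref{eq:cs} into $Z'=(-zJ+V/x)Z$ with a constant real traceless matrix $V$. In the basis $e_\pm$ we have $-J=\diag(-\I,\I)$, and the diagonal of $V$ is $(\I\tau,-\I\tau)$ with $\tau\in\R$. A further substitution $Z=(I+K/(zx))\hat Z$ with a suitable constant off-diagonal $K$ gives, for large $x$ and uniformly in $z$,
\[
\hat Z'=\big(\diag(-\I z+\I\tau/x,\ \I z-\I\tau/x)+O(x^{-2})\big)\hat Z .
\]
By Gronwall's inequality, $\|D(x)U_\circ(z,x)\|\lesssim\E^{x\im z}$ for $x\ge1/2$.

The Volterra equation from infinity yields a solution $Z=\E^{\I zx}x^{-\I\tau}(e_-+O(1/x))$ that depends continuously on $z$. For $\im z>0$ the corresponding $Y$ lies in $L^2(H_\circ)$. By continuity, $Y(0)=a(z)(1,m_\circ(z))^T$ with $|a(z)|\asymp1$ on the closed half-circle. Both estimates now follow from \eqref{eq:hom} with $\zeta=xz$. For $z=\pm1$ we have $[Y(0)]=[Z]=-1$, so $\im m_\circ(\pm1)>0$.
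\end{proof}

\section{Stability of de Branges' correspondence}\label{sec:3}

\subsection{The stability estimate}

Objects belonging to two Hamiltonians $H_1$, $H_2$ carry the corresponding index. We first compare points at which $N_1$ and $N_2$ agree.

\begin{proposition}\label{prop:key}
There is an absolute constant $C_0$ with the following property. Let $n\ge1$ and $\chi(m_1,m_2)\le\exp(-\E^{C_0n})$ on $[\I,2\I]$. If $N_1(x_1)=N_2(x_2)\le n$, then
\[
\pm(M_1(x_1)-M_2(x_2))\lesssim g_1(x_1)^Tg_1(x_1).
\]
\end{proposition}

\begin{proof}
Let $R=1000\E^{2n}$, and take $C_0$ so large that Lemma~\ref{lem:gauss} applies with $\Omega=\E^{C_0n}$. Set $v=u_1-u_2$ in $\C_+$ and $v(\bar z)=v(z)$. Note that $v(\I)=0$.

\emph{Step 1: two holomorphic functions.} Define
\[
\Theta=E_1\psi_2^-\ \text{ in }\C_+,\qquad\Theta=-(F_1\psi_2^+)^\#\ \text{ in }\C_- .
\]
Then $\Theta(\I)=1$ and $\Theta(-\I)=0$. So the function
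\[
G(z)=\frac{1}{z^2+1}\Big(\Theta(z)-\frac{z+\I}{2\I}\Big)
\]
is holomorphic in $\C\setminus\R$ and bounded on bounded sets. By Lemma~\ref{lem:basic},
\[
|G(z)|\lesssim\frac{1+\E^{v(z)}}{|\im z|},\qquad |z-\I|\ge\tfrac14 .
\]
The jump of $\Theta$ across $\R$ equals
\[
\begin{pmatrix}E_1&\overline{F_1}\end{pmatrix}\begin{pmatrix}1&s_2\\\overline{s_2}&1\end{pmatrix}\begin{pmatrix}\overline{E_2}\\F_2\end{pmatrix}.
\]
The middle matrix is nonnegative, so the jump is at most $(Q_1[s_2]+Q_2[s_2])/2$ in modulus. By Lemmas~\ref{lem:basic} and~\ref{lem:gauss}, the jump of $G$ has norm $\lesssim1$ in $L^1(-R,R)$. Put
\[
f_+(z)=\frac1{2\pi\I}\oint_{|\zeta|=R}\frac{G(\zeta)}{\zeta-z}d\zeta,\qquad|z|<R .
\]
Cauchy's formula for the two half-discs shows that $G-f_+$ is the Cauchy integral of the jump over $[-R,R]$. Hence $|G-f_+|\lesssim1/|\im z|$. Interchanging the two systems gives a second holomorphic function $f_-$. For non-real $z$ with $|z|<R$ and $|z-\I|\ge1/4$ we thus have
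\[
|f_\pm(z)|\lesssim\frac{1+\E^{\pm v(z)}}{|\im z|}.
\]

\emph{Step 2: a bound for $v$.} By Lemma~\ref{lem:dB}, one of $f_\pm$ is $\lesssim1$ on $|z-\I|\le10$. By symmetry, assume that it is $f_+$. As $|\Theta|\ge\E^v/2$ in $\C_+$, we obtain $\E^v\lesssim1/\im z$ for $z\in\C_+$, $|z|\le9$.

Fix $z_0\in\C_+$ with $|z_0|\le2$, and let $\Lambda=C+\log^+(1/\im z_0)$. The harmonic function $\Lambda-v$ is nonnegative in $\{|z|<9,\ \im z>\im z_0/4\}$ and equals $\Lambda$ at $\I$. We apply Harnack's inequality along a chain of $O(1+\log^+(1/\im z_0))$ discs. This shows that, for some absolute $k\ge3$,
\[
|v(z)|\lesssim(\im z)^{-k},\qquad z\in\C_+,\ |z|\le2 .
\]

\emph{Step 3: conclusion.} Consider the real entire matrix function $T=W_1W_2^{-1}$. By \eqref{eq:T}, \eqref{eq:2c} and Lemma~\ref{lem:basic},
\[
\|T\|\lesssim h\E^{|v|}+\exp(2nh-c\Omega/h)\quad\text{in }\C_+ .
\]
The last exponent is positive only if $h^2\gtrsim\Omega/n\ge n$, and then it is $\lesssim h^3$. For $|z|\le2$ we have $h\le9/\im z$. Together with $\|T(\bar z)\|=\|T(z)\|$, this gives $\log\|T(z)\|\lesssim|\im z|^{-k}$ for $|z|\le2$. By Lemma~\ref{lem:dom}, $\|T\|\lesssim1$ for $|z|\le3/2$. It remains to use Cauchy's estimate and the identity
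\[
T'(0)T(0)^{-1}=-J(g_1^T)^{-1}\big(M_1(x_1)-M_2(x_2)\big)g_1^{-1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:stab}
Let $H_1$, $H_2$ be trace normed Hamiltonians, and let $\Omega\ge0$. If $\chi(m_1,m_2)\le\E^{-\Omega}$ on $[\I,2\I]$, then
\be\label{eq:stab}
\max_{0\le x\le\ell}\|M_1(x)-M_2(x)\|\le\frac{C\ell}{\log(2+\Omega/\ell)}
\ee
for every $\ell\ge1$, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Suppose first that $\chi(m_1,m_2)\le\exp(-\E^{C_0n})$ on $[\I,2\I]$ for some $n\ge1$. We claim that
\be\label{eq:Delta}
\Delta(x_1,x_2):=-\det\big(M_1(x_1)-M_2(x_2)\big)\lesssim1,\qquad x_1,x_2\in[0,n].
\ee
Let $(x_1,x_2)$ maximize $\Delta$ on $[0,n]^2$. We have $\Delta(0,0)=0$, and $\Delta\le0$ whenever one of the arguments is negative. So this point also maximizes $\Delta$ on $(-\infty,n]^2$.

By symmetry we may assume $N_1(x_1)\ge N_2(x_2)$. Choose $x_2'\ge x_2$ with $N_2(x_2')=N_1(x_1)\le n$. Let $S=M_1(x_1)-M_1(x_1^-)$ be as in Lemma~\ref{lem:back}. This lemma and Proposition~\ref{prop:key} give
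\[
X:=M_1(x_1)-M_2(x_2)\ge M_1(x_1)-M_2(x_2')\ge-CS .
\]
Thus the eigenvalues $\lambda_1\le\lambda_2$ of $S^{-1/2}XS^{-1/2}$ satisfy $\lambda_1\ge-C$. By maximality, $\Delta(x_1^-,x_2)\le\Delta(x_1,x_2)$, that is, $\det(X-S)\ge\det X$. This means $\lambda_1+\lambda_2\le1$, so $\lambda_2\le1+C$. Hence $\Delta(x_1,x_2)=-\lambda_1\lambda_2/100\lesssim1$, which proves \eqref{eq:Delta}. Since $M_1(x)-M_2(x)$ is symmetric and traceless, its norm equals $\Delta(x,x)^{1/2}$. It is therefore $\lesssim1$ for $x\le n$.

In the general case let $n=\delta\log(2+\Omega/\ell)$ with a small absolute $\delta>0$. If $n<1$, then \eqref{eq:stab} is trivial. Otherwise put $r=n/\ell$. On $[\I r,2\I r]$ we have $h\lesssim n\ell$, so \eqref{eq:2c} gives
\[
\chi(m_1,m_2)\le2\exp\big(-c(\E^{n/\delta}-2)/n\big)\le\exp(-\E^{C_0n})
\]
there, provided that $\delta$ is small enough. Applying the first part to $H_j(x/r)$, we get $\|M_1(x)-M_2(x)\|\lesssim1/r=\ell/n$ for $x\le\ell$.
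\end{proof}

Letting $\Omega\to\infty$ recovers de Branges' uniqueness theorem.

\subsection{Optimality}

\begin{theorem}\label{th:loglog}
For every sufficiently small $\varepsilon>0$ there are trace normed Hamiltonians $H_1$, $H_2$ such that
\[
\sup_{t>0}|m_1(\I t)-m_2(\I t)|\le\varepsilon\quad\text{and}\quad\|M_1(1)-M_2(1)\|\ge\frac{c}{\log\log(1/\varepsilon)} .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: rational $m$-functions.} Let $\Sigma\subset\R\setminus\{0\}$ be a finite nonempty set with weights $w_\lambda>0$. Put
\[
p(z)=\prod_{\lambda\in\Sigma}\Big(1-\frac z\lambda\Big),\quad m(z)=\sum_{\lambda\in\Sigma}w_\lambda\Big(\frac1{\lambda-z}-\frac1\lambda\Big),\quad w^*_\lambda=\frac1{w_\lambda p'(\lambda)^2},
\]
and define $m^*$ like $m$ with the weights $w^*_\lambda$. Consider
\[
V=\begin{pmatrix}(1-p^2mm^*)/p&pm^*\\-pm&p\end{pmatrix},\qquad\mathcal N=\begin{pmatrix}m^*&1/p\\1/p&m\end{pmatrix}.
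\]
Then $V$ is a matrix polynomial with $V(0)=I$ and $\det V=1$. The function $\mathcal N$ is a real symmetric constant plus a sum of terms $R_\lambda/(\lambda-z)$ with $R_\lambda\ge0$. Hence $\im\mathcal N\ge0$ in $\C_+$. If $Z=VY$, then $(Z_1,Y_2)^T=\mathcal N(Z_2,Y_1)^T$, and so $[Z]\ge[Y]$.

By (E2), $V=U(\cdot,l)$ for a trace normed $H$. We continue $H$ by $\diag(0,1)$ for $x>l$. The second component of $V(1,m)^T$ vanishes, so $H$ has the $m$-function $m$. From $M(l)=JV'(0)$ we read off the length $l$ and the off-diagonal entry $B$ of $M$:
\be\label{eq:lB}
l=\sum_{\lambda\in\Sigma}\frac{w_\lambda+w_\lambda^*}{\lambda^2},\qquad B(x)=\sum_{\lambda\in\Sigma}\frac1\lambda\quad(x\ge l).
\ee

\emph{Step 2: the first system.} Let $n=\lceil\log(1/\varepsilon)\rceil$ and $G(z)=\prod_{k=1}^n(1-\I z/k)^{100}$. On $\R$ we have $G=|G|\E^{-\I\alpha}$, where
\[
\alpha(t)=100\sum_{k=1}^n\arctan\frac tk,\qquad|G(t)|\ge2^{50\min(\lfloor|t|\rfloor,n)}.
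\]
Take $p_1=(G+G^\#)/2$ and $m_1=\tan\alpha$. These are of the above form, with $\Sigma_1=\{t:\cos\alpha(t)=0\}$ and $w_\lambda=1/\alpha'(\lambda)$. Moreover, $w_\lambda^*=w_\lambda/|G(\lambda)|^2\le w_\lambda$. Since $\sum w_\lambda/\lambda^2=\alpha'(0)\lesssim\log n$, we get $l_1\lesssim\log n$.

\emph{Step 3: the second system.} We have $\alpha'\ge10$ on $[n,2n]$ and $\alpha'\le400$ on $[n/2,\infty)$. So for $j=n,\dots,2n-1$ there is $\mu_j\in[j,j+1/2]$ with $\sin\alpha(\mu_j)=0$, and its distance from $\Sigma_1$ is at least $1/300$. We add these $n$ points to $\Sigma_1$, each with the weight $\E^{-n}$. Then $p_2=p_1P$ with $P(z)=\prod_j(1-z/\mu_j)$, and
\[
|m_2(\I t)-m_1(\I t)|\le\E^{-n}\sum_j\frac1{\mu_j}\le\varepsilon,\qquad t>0 .
\]

The $k$th nearest of the points $\mu_j$ to any real $t$ is at distance at least $(k-1)/4$ from $t$. Also $\prod_j\mu_j\le(2n)^n$. For large $n$, Stirling's formula therefore gives
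\[
|P(t)|\ge\E^{-4n}\min_j|t-\mu_j|,\qquad|P'(\mu_j)|\ge\E^{-4n}.
\]
In addition, $|P(t)|\ge1$ for $t\le0$, and $|P(t)|\ge\E^{-2t}$ for $0\le t\le n/2$. Finally, $|G(t)|\ge\E^{10n}$ for $t\ge n/2$. Consequently, $|GP|\ge\E^{-2}$ on $\Sigma_1$ and $|p_2'(\mu_j)|=|G(\mu_j)P'(\mu_j)|\ge\E^{6n}$. For the second system we thus have $w_\lambda^*\le\E^4w_\lambda$ on $\Sigma_1$ and $w^*_{\mu_j}\le1$. Hence $l_2\lesssim\log n$.

Let $\ell=\max(l_1,l_2)\lesssim\log n$. By \eqref{eq:lB}, $B_2(\ell)-B_1(\ell)=\sum_j1/\mu_j\ge1/2$. In view of \eqref{eq:scale}, the Hamiltonians $H_j(\ell x)$ have the required properties.
\end{proof}

\section{Spectral asymptotics for canonical systems}\label{sec:4}

\subsection{Arbitrary asymptotics}

\begin{corollary}\label{cor:comp}
Let $H_1$, $H_2$ be Hamiltonians. Suppose that the diagonal part $\Gamma$ of $M_1(x)$ is invertible, and put $r=(4\det\Gamma)^{-1/2}$. If $|m_1-m_2|\le\E^{-\Omega}|m_1|$ on $[\I r,2\I r]$ for some $\Omega\ge0$, then there is a point $y$ such that
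\[
\pm\big(M_1(x)-M_2(y)\big)\le\frac{C}{\log(2+\Omega)}\,\Gamma ,
\]
where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
Choose $\lambda$ with $rD_\lambda\Gamma D_\lambda=I/2$. The functions $\lambda m_j(rz)$ have chordal distance at most $\E^{-\Omega}$ on $[\I,2\I]$. Rescale both systems as in \eqref{eq:scale}, make them trace normed, and apply Theorem~\ref{th:stab} at the point $\ell=1$.
\end{proof}

In particular, suppose that $m_2(\I t)=m_1(\I t)(1+O(t^{-\beta}))$ as $t\to\infty$ for some $\beta>0$. Then the two primitives agree in the above sense up to a relative error $O(1/\log\log r)$, however irregular $m_1$ may be.

\subsection{Power asymptotics}

From now on we fix a model \eqref{eq:model}. In comparison with such a model, one logarithm disappears. The idea is to let the length of the model system depend analytically on $z$, much as for local parametrices in the Riemann--Hilbert method \cite{dkmvz}.

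\begin{theorem}\label{th:power}
There are constants $c,C>0$, depending only on $H_\circ$, such that the following holds. Let $H$ be a Hamiltonian, $r>0$, $\Omega\ge C$, and
\[
|m-m_\circ|\le\E^{-\Omega}|m_\circ|\quad\text{on }[\I r,2\I r].
\]
Then for every $x$ with $r\sqrt{\det M(x)}\le c\Omega$ there is $y\ge1/r$ such that
\be\label{eq:power}
\pm\big(M(x)-M_\circ(y)\big)\le\frac Cr\,H_\circ(y).
\ee
\end{theorem}

\begin{proof}
The scaling \eqref{eq:scale} with $\lambda=r^\gamma$ leaves $H_\circ$ unchanged, so we may assume $r=1$. Then $\chi(m,m_\circ)\le\E^{-\Omega}$ on $[\I,2\I]$. We first prove \eqref{eq:power}, with $y\asymp1+N(x)$, under the assumption
\be\label{eq:ON}
\Omega\ge C_1(1+N(x)),
\ee
where $C_1$ is a large constant.

\emph{Step 1: the phase.} By Lemma~\ref{lem:model}, $1-|s_\circ(t)|\gtrsim|t|^{|\gamma|}$ for $|t|\le4$. By \eqref{eq:Q},
\[
2u\le Q[s_\circ]+\log\frac1{1-|s_\circ|}\quad\text{on }\R .
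\]
Hence Lemma~\ref{lem:gauss} gives $\int_{-4}^4u\,dt\lesssim1$. The nonnegative harmonic function $u$ is the Poisson integral of its boundary values plus a term $u_\infty\im z$ with $u_\infty\ge0$. For $|z|<4$ define
\[
\eta(z)=1+u_\infty+\frac1\pi\int_{|t|>4}\frac{u(t)\,dt}{t(t-z)},\qquad\kappa(z)=z\eta(z),\qquad y=\eta(0)\ge1 .
\]
The function $\eta$ is holomorphic, has positive real part, and is real for real $z$. For $z\in\C_+$ with $|z|\le2$ we have $\re\eta\ge2y/3$, $|\eta|\le2y$ and $\im\kappa\asymp y\im z$. The difference
\[
v:=u-\im\kappa=\frac1\pi\int_{-4}^4\frac{\im z}{|t-z|^2}u(t)\,dt-\im z
\]
satisfies $|v|\lesssim1/\im z$ there. Taking $z=\I$ shows that $y\asymp1+N$.

\emph{Step 2: comparison.} Using principal powers, set
\[
\tilde W(z)=D(y)D(\eta(z))^{-1}\Psi(\kappa(z))D(\eta(z)),\qquad|z|<4 .
\]
This function is holomorphic, is real for real $z$, and has determinant one. By \eqref{eq:hom}, $\tilde W(0)=D(y)$ and $\tilde W'(0)=-D(y)JM_\circ(y)$.

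Let $z\in\C_+$ and $1\le|z|\le2$. Then $\kappa\in\C_+$ and $|\kappa|\ge2/3$. The matrices $D(y/\eta)$ and $D(\eta/|\kappa|)$ are bounded. Since $m_\circ(\kappa)=\eta^{-\gamma}m_\circ(z)$, we also have
\[
D(\eta)(1,m_\circ(z))^T=(\eta/|\kappa|)^{\gamma/2}D(|\kappa|)(1,m_\circ(\kappa/|\kappa|))^T .
\]
Thus Lemma~\ref{lem:model} gives $|\tilde\phi|\lesssim\E^{\im\kappa}$ and $|\tilde\psi|\lesssim\E^{-\im\kappa}$ for the vectors in \eqref{eq:T} with $\tilde s=s_\circ$. By \eqref{eq:2c} and Lemma~\ref{lem:basic}, the matrix $T=W\tilde W^{-1}$ satisfies
\[
\|T\|\lesssim\E^v+h\E^{-v}+\exp(v+2\im\kappa-c\Omega\im z).
\]
If $C_1$ is large, then $2\im\kappa\le c\Omega\im z$ by \eqref{eq:ON}. Hence $\log\|T\|\lesssim1/|\im z|$ for $1\le|z|\le2$. By Lemma~\ref{lem:dom}, $\|T\|\lesssim1$ for $|z|\le3/2$. Now \eqref{eq:power} follows from
\[
T(0)^{-1}T'(0)=-JD(y)^{-1}\big(M(x)-M_\circ(y)\big)D(y)^{-1}.
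\]

\emph{Step 3: the range of $x$.} For large $\Omega$, choose $x_*$ with equality in \eqref{eq:ON}. The corresponding point satisfies $y_*\asymp\Omega$. Then \eqref{eq:power} gives $M(x_*)\ge M_\circ(y_*)/2$, so $\det M(x_*)>c^2\Omega^2$ for a suitable $c$. Every $x$ with $\det M(x)\le c^2\Omega^2$ thus satisfies $x<x_*$, and hence \eqref{eq:ON}.
\end{proof}

By a \emph{rate} we mean a continuous, nondecreasing, unbounded function $\Omega:[0,\infty)\to[1,\infty)$ such that $\Omega(t)t^{-\theta}$ is nonincreasing for some $\theta\in(0,1)$. For $y>0$ let $r(y)$ be the unique solution of $ry=\Omega(r)$. Given $H$, put
\[
y(x)=\big(\det M(x)/\det M_\circ(1)\big)^{1/2}.
\]
Constants may now depend on $H$ and $\Omega$ as well.

\begin{corollary}\label{cor:rem}
Let $\Omega$ be a rate and $H$ a Hamiltonian with
\be\label{eq:hyp}
m(\I t)=m_\circ(\I t)\big(1+O(\E^{-\Omega(t)})\big),\qquad t\to\infty .
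\ee
Then $y=y(x)$ is positive for $x>0$, and
\be\label{eq:rem}
M(x)=M_\circ(y)\Big(1+O\Big(\frac1{\Omega(r(y))}\Big)\Big),\qquad x\to0 .
\ee
\end{corollary}

\begin{proof}
Theorem~\ref{th:power} applies for all large $r$, with $\Omega(r)/2$ in place of $\Omega$. Suppose that $\det M(x)=0$ for some $x>0$. Then the point $y$ in \eqref{eq:power} must satisfy $y\asymp1/r$. Letting $r\to\infty$ gives $M(x)=0$, which is impossible.

Now let $x$ be small, $y=y(x)$, and $r'=\delta r(y)$ with a small constant $\delta$. Then $r'y=\delta\Omega(r(y))\le\delta^{1-\theta}\Omega(r')$, so the theorem applies at the scale $r'$. It gives $y'\ge1/r'$ with $M(x)=M_\circ(y')(1+O(1/(r'y')))$. Taking determinants, we first obtain $y\lesssim y'$, so that the error is $O(1/\Omega(r(y)))$. We then obtain $y'=y(1+O(1/\Omega(r(y))))$, and \eqref{eq:rem} follows.
\end{proof}

If $\Omega(t)=\beta\log t$ for large $t$, then the remainder in \eqref{eq:rem} is $O(1/\log(1/y))$. For $\gamma=0$ this is \eqref{eq:i1}. If $\Omega(t)=1+t^\theta$, then the remainder is $O(y^{\theta/(1-\theta)})$.

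\subsection{Optimality}

\begin{theorem}\label{th:sharp}
For every model \eqref{eq:model} and every rate $\Omega$, there is a Hamiltonian satisfying \eqref{eq:hyp} for which \eqref{eq:rem} fails with $o$ in place of $O$.
\end{theorem}

\begin{proof}
We construct an $m$-function with few poles on $(0,\infty)$ and show that a smaller remainder would force more poles.

\emph{Step 1: the $m$-function.} For a large constant $K$, let
\[
p(z)=K\int_0^\infty\Big(\frac\tau{1+\tau^2}-\frac1{\tau+z}\Big)\Omega(\tau)\,d\tau .
\]
In $\C_+$ we have $\im p(z)\ge K\arg z$ and $\im p(\I t)\ge K\pi\Omega(t)/4$. On $(0,\infty)$ the function $p$ is real and analytic, with $0<p'(t)\lesssim\Omega(t)/t$. Let $\beta=\arg m_\circ(1)\in(0,\pi)$ and define
\[
m=m_\circ\,\Phi(\E^{\I p}),\qquad\Phi(w)=\frac{1-\E^{-2\I\beta}w}{1-w}.
\]
The function $\E^{\I\beta}\Phi$ maps the unit disc onto $\C_+$. So $\arg m$ is a bounded harmonic function whose boundary values on $(0,\infty)$ lie in $\{0,\pi\}$. On $(-\infty,0)$ we have $|\E^{\I p}|\le\E^{-K\pi}$ and $\arg m_\circ(-1)\in(0,\pi)$. For large $K$ the boundary values there lie in $(0,\pi)$. Hence $m$ is a Herglotz--Nevanlinna function, and it satisfies \eqref{eq:hyp}. By (E1) it belongs to a Hamiltonian $H$.

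On $(0,\infty)$ the function $m$ is real and meromorphic, with poles where $p\in2\pi\Z$. For $\Lambda>1$, the number of poles in $[r,\Lambda r]$ is therefore
\be\label{eq:few}
\lesssim\Lambda^\theta\Omega(r),
\ee
with a constant independent of $\Lambda$ and $r$.

\emph{Step 2: counting poles.} Suppose that \eqref{eq:rem} holds with $o$. Fix $\Lambda$, let $a>0$ be small, and put $r=r(a)$, so that $ra=\Omega(r)$. Choose $x_0<x_1$ with $y(x_0)=a$ and $y(x_1)=2a$. For a matrix $X$ write $\hat X=D(a)^{-1}XD(a)^{-1}$. For $y\in[a,2a]$ we have $r(y)\asymp r$ and $\hat H_\circ(y)\asymp I$. Our assumption thus gives
\[
\hat M(x)=\hat M_\circ(y(x))+o(1/r)\quad\text{uniformly on }[x_0,x_1],\text{ as }a\to0 .
\]

For $t>0$, let $\vartheta(t,x)$ be the Pr\"ufer angle of $D(a)U(t,x)(0,1)^T$. That is, this vector is a positive multiple of $e_\vartheta=(\sin\vartheta,\cos\vartheta)^T$, and $\vartheta(t,0)=0$. Then $\partial_x\vartheta=t\,e_\vartheta^T\hat He_\vartheta\ge0$, and $\vartheta$ is nondecreasing in $t$. Put $\delta(t)=\vartheta(t,x_1)-\vartheta(t,x_0)$. Integrating the error term by parts, we find for $t\le\Lambda r$ that
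\[
\delta(t)=t\int_{x_0}^{x_1}e_\vartheta^T\hat H_\circ(y(x))e_\vartheta\,dy(x)+o(1+\delta(t)).
\]
Hence $cta-1\le\delta(t)\le Cta+1$ for small $a$, with $c$, $C$ independent of $\Lambda$. Consequently,
\[
\vartheta(\Lambda r,x_1)-\vartheta(r,x_1)\ge\delta(\Lambda r)-\delta(r)\ge(c\Lambda-C)\Omega(r)-2 .
\]

Now consider the vector $D(a)U(t,x_1)(1,m(t))^T$. The ratio of its second component to its first is a positive multiple of the $m$-function of $H$ restricted to $[x_1,L)$, or is identically infinite. So its Pr\"ufer angle is nonincreasing in $t$. Whenever the two angles agree modulo $\pi$, the function $m$ has a pole. Thus $[r,\Lambda r]$ contains at least $(c\Lambda-C)\Omega(r)/\pi-2$ poles. Since $\theta<1$, this contradicts \eqref{eq:few} for large $\Lambda$.
\end{proof}

\begin{remark}
The classification in \cite{lpw2} also contains the limiting cases $\det H_0=0$ and $|\gamma|=1$. For these we only prove the bound of Corollary~\ref{cor:comp}, and we do not claim that it is optimal there. Theorem~\ref{th:loglog} concerns estimates that are uniform over all pairs of Hamiltonians.
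\end{remark}

\section{Spectral asymptotics for Krein strings}\label{sec:5}

Consider a string $-f''=zf\omega$ with mass function $\mathsf w(x)=\omega([0,x))$ and Dirichlet $m$-function $m_D$. Then $m_D(z^2)=z\,m(z)$, where $m$ belongs to a diagonal Hamiltonian whose primitive passes through the matrices $\diag(\mathsf w(x),x)$; see \cite[Section~5]{ekt}. For $\alpha>-1$, let $m_{D,\alpha}$ correspond to $\mathsf w(x)=x^{1+\alpha}$ on $[0,\infty)$. It is a constant multiple of $(-z)^{1/(2+\alpha)}$. The following result adds an error term to Kasahara's theorem \cite{ka}.

\begin{corollary}
If $m_D(-t)=m_{D,\alpha}(-t)(1+O(t^{-\beta}))$ as $t\to\infty$ for some $\beta>0$, then
\[
\mathsf w(x)=x^{1+\alpha}\Big(1+O\Big(\frac1{\log(1/x)}\Big)\Big),\qquad x\to0 .
\]
\end{corollary}

\begin{proof}
Up to a change of variable, the string $x^{1+\alpha}$ corresponds to a model \eqref{eq:model} with $\gamma=\alpha/(2+\alpha)$ and diagonal $H_0$. Apply Corollary~\ref{cor:rem} and compare the diagonal entries, noting that $\log(1/y)\asymp\log(1/x)$.
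\end{proof}

\appendix

\section{Subharmonic functions}\label{app}

The first lemma is an easy case of the Levinson--Sj\"oberg theorem (cf.\ \cite{dom}).

\begin{lemma}\label{lem:dom}
Let $w\ge0$ be continuous and subharmonic in a neighborhood of $|z|\le2$, and let $k>0$. If $w(z)\le|\im z|^{-k}$ for $1\le|z|\le2$, then $w\le C_k$ for $|z|\le3/2$.
\end{lemma}

\begin{proof}
Let $d(z)$ be the distance to the boundary of the annulus $1\le|z|\le2$. Let $d^kw$ attain its maximum $\Lambda$ over the annulus at $z_0$, and put $d_0=d(z_0)$. We may assume $\Lambda>0$. On the disc $|z-z_0|\le d_0/2$ we have $w\le2^k\Lambda d_0^{-k}$. The strip $|\im z|<\tau d_0$ covers at most the fraction $3\tau$ of this disc, and $w\le(\tau d_0)^{-k}$ on the rest of it. The mean value inequality gives $\Lambda\le3\tau2^k\Lambda+\tau^{-k}$. Take $\tau=2^{-k}/6$ and apply the maximum principle in $|z|\le3/2$.
\end{proof}

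De Branges \cite{dB} showed by Carleman's method that if two entire functions of minimal exponential type satisfy $\min(|f_+|,|f_-|)\le1/|\im z|$, then one of them vanishes. We need a version on a finite disc. Steps~1 and~2 below follow Carleman's method, in the product form familiar from \cite{acf}. The search for a good scale in Step~3 is the source of the second logarithm in \eqref{eq:i2}.

\begin{lemma}\label{lem:dB}
Let $n\ge1$ and $R=1000\E^{2n}$. Let $u_1,u_2\ge0$ be harmonic in $\C_+$ with $u_1(\I)=u_2(\I)\le n$, and put $v(z)=v(\bar z)=u_1(z)-u_2(z)$ for $z\in\C_+$. Suppose that $f_\pm$ are holomorphic in $|z|<R$ and satisfy
\[
|f_\pm(z)|\le\frac{1+\E^{\pm v(z)}}{|\im z|},\qquad z\notin\R,\quad|z-\I|\ge\tfrac14 .
\]
Then at least one of $f_\pm$ is bounded on $|z-\I|\le10$ by an absolute constant.
\end{lemma}

\begin{proof}
The functions $w_\pm=\log^+(|f_\pm|/4)$ are subharmonic and locally Lipschitz. For $|z-\I|\ge1/4$ they satisfy
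\be\label{eq:w}
w_\pm\le\max(\pm v,0)+\log^+\frac1{2|\im z|}.
\ee

\emph{Step 1: Carleman's inequality.} For $w=w_\pm$ let
\[
\mu(\sigma)=\int_0^{2\pi}w(\I+\E^{\sigma+\I\varphi})^2d\varphi .
\]
This function is convex and nondecreasing; $\mu'$ denotes its right derivative. Let $l(\sigma)$ be the angular measure of the set $\{w>0\}$ on the circle $|z-\I|=\E^\sigma$. Put $\alpha=\pi/l$ if $w$ has a zero on this circle without vanishing identically on it, and $\alpha=0$ otherwise. We have $\Delta w^2\ge2|\nabla w|^2$ in the sense of distributions. The inequalities of Cauchy--Schwarz and Wirtinger then give, where $\mu>0$,
\be\label{eq:carl}
\mu''\ge\frac{(\mu')^2}{2\mu}+2\alpha^2\mu\ge2\alpha\mu' .
\ee

Since $v(\I)=0$, the function $v$ has a zero on each circle about $\I$ with radius in $[1/4,1/2]$. By \eqref{eq:w}, so have both $w_\pm$. Hence $\mu''\ge\mu/2$ on $[-\log4,-\log2]$, and so $\mu(-\log4)\lesssim\mu'(-\log2)$. With $\sigma_0=\log20$, convexity yields $\mu(\sigma_0)\lesssim\mu'(\sigma_0)$. By the Poisson inequality, it therefore suffices to prove that
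\[
\Pi:=\mu_+'(\sigma_0)\mu_-'(\sigma_0)\lesssim1 .
\]
We may assume $\Pi>0$. Then $\mu_\pm(\sigma)>0$ for $\sigma>\sigma_0$.

\emph{Step 2: growth of the product.} Let $\sigma>\sigma_0$. By \eqref{eq:w}, the sets $\{w_\pm>0\}$ overlap on the corresponding circle only where $|\im z|<1/2$. So $l_++l_-\le2\pi+3\E^{-\sigma}$. If both $w_\pm$ have a zero on the circle, then
\[
\alpha_++\alpha_-\ge\frac{4\pi}{l_++l_-}\ge2-\E^{-\sigma}.
\]
If one of them has none, then the other has $l\le3\E^{-\sigma}$, and again $\alpha_++\alpha_-\geq 2-\E^{-\sigma}$. Integrating \eqref{eq:carl}, we obtain
\be\label{eq:grow}
\mu_+'(\log r)\,\mu_-'(\log r)\gtrsim r^4\,\Pi,\qquad20\le r<R-1 .
\ee

\emph{Step 3: a good scale.} Write $u_j(z)=b_j\im z+\int_\R\frac{\im z}{|t-z|^2}d\rho_j(t)$ with $b_j\ge0$ and a positive measure $\rho_j$. Then $\int(1+t^2)^{-1}d\rho_j\le n$. For $r\ge1$ the number $\beta_j=u_j(\I r)/r$ lies in $[0,n]$, and
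\[
u_j(z)-\beta_j\im z=\int_\R\frac{\im z}{|t-z|^2}\,\frac{2t\re z+r^2-|z|^2}{t^2+r^2}\,d\rho_j(t).
\]
For $|z|<10r$ the second fraction is $\lesssim r/(|t|+r)$ in modulus. The area integral of the first fraction over the upper half of this disc is $\lesssim r^3/(|t|+r)^2$. With $\beta=\beta_1-\beta_2$ and $q=\big|v-\beta|\im z|\big|$, we get
\[
\frac1{r^3}\iint_{|z|<10r}q\,dA\lesssim\int_\R\frac{r}{(|t|+r)^3}\,d(\rho_1+\rho_2)(t).
\]
The sum of the right-hand side over $r=1,2,4,\dots$ is $\lesssim n$. The interval $[20n,R/20]$ contains at least $n$ powers of two. For one of them, which we now fix, we therefore have
\be\label{eq:good}
\iint_{|z|<10r}q\,dA\lesssim r^3 .
\ee

\emph{Step 4: the product at this scale.} By symmetry we may assume $\beta\ge0$. We use \eqref{eq:w}, \eqref{eq:good} and the mean value inequality on discs of radius $r$. They give $w_-\lesssim r$ and $w_+\lesssim(1+\beta)r$ on $|z-\I|=8r$. By convexity,
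\[
\mu_-'(\log4r)\lesssim r^2,\qquad\mu_+'(\log r)\lesssim(1+\beta)^2r^2 .
\]

Suppose that $\beta$ exceeds a large absolute constant, and note that $r/\sqrt\beta\ge1/2$. At a point of the annulus $r<|z-\I|<4r$ where $w_->0$, we have either $|\im z|<r/\sqrt\beta$, or $v<0$ and hence $q\ge r\sqrt\beta$. By \eqref{eq:good}, these points form a set of area $\lesssim r^2/\sqrt\beta$. So $\alpha_-\gtrsim\sqrt\beta$ on at least half of $[\log r,\log4r]$, and \eqref{eq:carl} gives
\[
\mu_-'(\log r)\lesssim\E^{-c\sqrt\beta}r^2 .
\]
For bounded $\beta$ this also holds, by monotonicity of $\mu_-'$. Now \eqref{eq:grow} yields $\Pi\lesssim(1+\beta)^2\E^{-c\sqrt\beta}\lesssim1$.
\end{proof}

\end{document}
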